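\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\F}[1]{\ensuremath{\widehat{#1^\ast}}}
\newcommand{\J}{\ensuremath{\mathcal J}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Finite quotients of Sch\"utzenberger groups]
{Finite quotients of Sch\"utzenberger groups of primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M05, 20E18, 37B10, 20G40, 68Q70}

\keywords{Primitive substitution, free profinite monoid, Sch\"utzenberger
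group, pseudovariety, finite simple group, word map, group code}

\begin{abstract}
We show that the finite quotients of the Sch\"utzenberger group of any
nonperiodic primitive substitution generate the pseudovariety of all finite
groups. This solves a problem of Almeida and Costa. In fact, every finite group
embeds in a finite simple quotient, and every finite solvable group embeds in a
finite solvable quotient. As an application, we prove that the closed subgroups
of such a Sch\"utzenberger group are, up to isomorphism, exactly the countably
based projective profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question about substitutions and free profinite monoids
whose answer comes from algebraic groups over finite fields. We first describe
the question and the results, leaving most definitions to later sections. For
background, the reader may consult~\cite{Fogg} on substitutions,
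\cite{ACKPbook} on free profinite monoids and their role in symbolic dynamics,
\cite{RZ} on profinite groups, and~\cite{MT} on algebraic groups and finite
groups of Lie type.

A primitive substitution $\varphi$ over a finite alphabet $A$ determines a
uniformly recurrent language $F_\varphi$. Almeida showed that the limit points
of $F_\varphi$ in the free profinite monoid $\F A$ form a regular
$\J$-class~\cite{Almeida}. The maximal subgroups of this $\J$-class are copies
of one profinite group $G(\varphi)$, the \emph{Sch\"utzenberger group}
of~$\varphi$. It is free profinite of rank two for the Fibonacci
substitution~\cite{Almeida}, whereas for the Thue--Morse substitution it is not
free relative to any pseudovariety of groups~\cite{AC}.

In~\cite{AC}, Almeida and Costa gave a finite profinite presentation of
$G(\varphi)$, from which one can decide whether a given finite group is a
quotient of $G(\varphi)$. The presentation does not readily show how large the
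class of finite quotients is. They therefore considered the pseudovariety
$\pv V(\varphi)$ generated by this class, and posed the following
problem~\cite[Problem~8.1]{AC}: determine when $\pv V(\varphi)$ is the
pseudovariety $\pv G$ of all finite groups, and compute $\pv V(\varphi)$ in
general.

The closest earlier work is due to Goulet-Ouellet, who studied
$\pv V(\varphi)$ under invertibility hypotheses~\cite[Section~5]{GOfree}. His
results give $\pv V(\varphi)=\pv G$ when $\varphi$ extends to an automorphism of
the free group, and they show that $\pv V(\varphi)$ contains the finite
nilpotent groups when the incidence matrix of $\varphi$ is unimodular. He also
described the pronilpotent quotients of $G(\varphi)$ for arbitrary
$\varphi$~\cite{GOnil}. The invertibility hypotheses fail, for instance, for
the Thue--Morse substitution.

We solve the problem for all primitive substitutions: $\pv V(\varphi)=\pv G$ if
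and only if $\varphi$ is nonperiodic, and otherwise $\pv V(\varphi)$ consists of
the finite Abelian groups (Corollary~\ref{c:V}). This follows from a more
precise statement. If $\varphi$ is nonperiodic, then $G(\varphi)$ has
arbitrarily large almost simple quotients of Lie type, for every irreducible
root system and every positive characteristic (Theorem~\ref{t:lie}). We also
settle the solvable version of the problem, by showing that every finite
solvable group embeds in a finite solvable quotient of $G(\varphi)$
(Theorem~\ref{t:solvable}). All these quotients are induced by homomorphisms
defined on the letters of~$A$.

A few words about the proofs are in order. The finite quotients of $G(\varphi)$
correspond to periodic points of word maps on finite
groups~\cite[Proposition~3.2]{AC}. The idea of finding periodic points of word
maps through algebraic geometry over finite fields is due to Borisov and Sapir,
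who applied it to $2\times2$ matrices to prove that mapping tori of free group
endomorphisms are residually finite~\cite{BS}. Here we must also control the
group generated by a periodic point. In Theorem~\ref{t:lie} this is done with
the theorem of Larsen and Pink on finite subgroups of simple algebraic
groups~\cite{LP}, together with the strongly dense free subgroups of
Breuillard, Green, Guralnick and Tao~\cite{BGGT}, which those authors had
already applied to generation of finite simple groups. In
Theorem~\ref{t:solvable} we use affine representations in the style of the
Magnus embedding. That proof depends on the fact that a substitution maps
letters to positive words, and the corresponding statement for arbitrary
endomorphisms of free groups is false (Example~\ref{eg:not-positive}).

We give three applications, for nonperiodic $\varphi$. First, if $G(\varphi)$
is relatively free, then it is free (Corollary~\ref{c:relatively-free}); this
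was known for invertible substitutions~\cite{GOfree}. Second, Rhodes and
Steinberg proved that closed subgroups of free profinite monoids are
projective~\cite{RS}, and we show that every countably based projective
profinite group already occurs inside $G(\varphi)$
(Theorem~\ref{t:closed-subgroups}). Third, there are $F_\varphi$-charged group
codes whose groups contain any prescribed finite group
(Corollary~\ref{c:codes}).

\section{Substitutions, free profinite monoids, and Sch\"utzenberger groups}

Throughout, $A$ is a finite alphabet with at least two letters. We regard the
free monoid $A^*$ as a submonoid of the free group $FG(A)$. The derived subgroup
of a group $\Gamma$ is denoted $\Gamma'$. Quotients of profinite groups are
always continuous quotients. A \emph{pseudovariety of groups} is a class of
finite groups closed under subgroups, quotients and finite direct products.

\subsection{Primitive substitutions}

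A \emph{substitution} over $A$ is an endomorphism $\varphi$ of $A^*$. It is
\emph{primitive} if, for some $n\geq1$, each word $\varphi^n(x)$ with $x\in A$
contains all the letters. Let $F_\varphi$ be the set of factors of the words
$\varphi^n(x)$, with $n\geq0$ and $x\in A$. If $\varphi$ is primitive, then
$F_\varphi$ is infinite and \emph{uniformly recurrent}: each of its words occurs
in all of its sufficiently long words. Moreover,
$\varphi(F_\varphi)\subseteq F_\varphi$, and all positive powers of $\varphi$
define the same language. We say that $\varphi$ is \emph{periodic} if there is a
word $w$ such that every element of $F_\varphi$ is a factor of a power of~$w$.

A \emph{connection} for $\varphi$ is a word $ba\in F_\varphi$, with $a,b\in A$,
such that $\varphi^n(a)\in aA^*$ and $\varphi^n(b)\in A^*b$ for some $n\geq1$.
Connections exist: they are the periodic points of the transformation of the
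finite set $F_\varphi\cap A^2$ which sends $xy$ to the last letter of
$\varphi(x)$ followed by the first letter of $\varphi(y)$.

\subsection{Free profinite monoids}

The free profinite monoid $\F A$ is a compact metrizable monoid in which $A^*$
is dense. Every homomorphism $\eta$ from $A^*$ to a profinite monoid extends
uniquely to a continuous homomorphism $\hat\eta$ on $\F A$. For a substitution
$\varphi$ and a word $u$, the limit
\begin{equation*}
  \hat\varphi^\omega(u)=\lim_{n\to\infty}\varphi^{n!}(u)
\end{equation*}
exists in $\F A$.

We need two standard facts on Green's relations in a compact monoid
(cf.~\cite[Chapter~3]{ACKPbook}). The first is \emph{stability}: if $u$ and $v$
are $\J$-equivalent and $u$ is a prefix of $v$, then they are
$\mathcal R$-equivalent, and dually for suffixes and $\mathcal L$-equivalence.
The second is that if $H$ and $K$ are maximal subgroups in the same $\J$-class,
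then $K=yHx$ for some $x,y$ such that $xy$ is idempotent, and $h\mapsto yhx$ is
an isomorphism.

\subsection{The Sch\"utzenberger group of a substitution}

The next theorem comes from~\cite{Almeida}; see also~\cite[Section~4]{AC}.

\begin{Thm}\label{t:almeida}
Let $\varphi$ be a primitive substitution over $A$. Then
$J(\varphi)=\overline{F_\varphi}\setminus A^*$ is a regular $\J$-class of
$\F A$. If $ba$ is a connection for $\varphi$, then the intersection $H_{ba}$ of
the $\mathcal R$-class of $\hat\varphi^\omega(a)$ with the $\mathcal L$-class of
$\hat\varphi^\omega(b)$ is a maximal subgroup contained in $J(\varphi)$.
\end{Thm}

The \emph{Sch\"utzenberger group} $G(\varphi)$ is any maximal subgroup of
$J(\varphi)$, taken up to isomorphism of profinite groups. We write
$\pv V(\varphi)$ for the pseudovariety generated by its finite quotients. If
$\varphi$ is periodic, then $G(\varphi)$ is the free procyclic group
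$\widehat{\ZZ}$~\cite{AV}.

Adapting a term used for codes in~\cite{ACKP}, we call a finite group $\Gamma$ a
\emph{charged quotient} of $G(\varphi)$ if there is a homomorphism
$\eta\colon A^*\to\Gamma$ such that $\hat\eta(H)=\Gamma$ for some maximal
subgroup $H$ of $J(\varphi)$. The equality then holds for all maximal subgroups
of $J(\varphi)$. Indeed, if $xy$ is idempotent, then
$\hat\eta(y)=\hat\eta(x)^{-1}$, and so $\hat\eta(yHx)$ is conjugate to
$\hat\eta(H)$.

\section{Algebraic groups}

In this section, $p$ is a prime and $k$ is an algebraic closure of $\FF_p$. A
variety over $k$ is identified with its set of $k$-points, with the Zariski
topology. A subset is \emph{constructible} if it is a Boolean combination of
closed sets. A dense constructible subset of an irreducible variety contains a
nonempty open set. Note that every finitely generated subgroup of a linear
algebraic group over $k$ is finite, since the entries of its generators lie in a
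finite field.

\subsection{Periodic points}

The following is a consequence of a theorem of Hrushovski~\cite{Hr}, as observed
by Fakhruddin~\cite[Proposition~5.5]{Fa}. A geometric proof was given by
Varshavsky. A version for polynomial maps of affine space was proved
in~\cite{BS}.

\begin{Thm}[{\cite[Corollary~0.4]{Va}}]\label{t:periodic-dense}
Let $V$ be a variety over $k$, and let $\Psi\colon V\to V$ be a morphism with
dense image. Then the periodic points of $\Psi$ are dense in $V$.
\end{Thm}

Our morphisms need not have dense image. As in~\cite{BS}, we pass to the
closure of the eventual image.

\begin{Cor}\label{c:periodic-point}
Let $W$ be an irreducible variety over $k$, let $\Psi\colon W\to W$ be a
morphism, and let $C\subseteq W$ be constructible. If $\Psi^{-n}(C)$ is dense in
$W$ for every $n\geq0$, then $C$ contains a periodic point of $\Psi$.
\end{Cor}

\begin{proof}
The closures $V_n$ of the sets $\Psi^n(W)$ form a descending chain of
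irreducible closed sets. Take $n$ such that $V_n=V_{n+1}$, and put $V=V_n$. Then
$\Psi$ maps $V$ onto a dense subset of $V$. The constructible set $C\cap V$
contains $\Psi^n(\Psi^{-n}(C))$, which is dense in $V$. Hence $C\cap V$ contains
a nonempty open subset of $V$, and Theorem~\ref{t:periodic-dense} applies.
\end{proof}

\subsection{Finite subgroups and dense subgroups}

Let $\bG$ be a connected simple algebraic group of adjoint type over $k$. A
\emph{Frobenius map} of $\bG$ is an endomorphism $\sigma$ of the algebraic group
$\bG$ some power of which is a standard Frobenius endomorphism. Its group of
fixed points $\bG^\sigma$ is finite. Let us say that a subgroup $\Gamma$ of
$\bG$ is \emph{of full Lie type} if there is a Frobenius map $\sigma$ such that
$(\bG^\sigma)'$ is simple and
\begin{equation*}
  (\bG^\sigma)'\subseteq\Gamma\subseteq\bG^\sigma.
\end{equation*}

\begin{Example}\label{eg:pgl}
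If $\bG=\mathrm{PGL}_n(k)$, then $\bG^\sigma$ is isomorphic to
$\mathrm{PGL}_n(q)$ or $\mathrm{PGU}_n(q)$ for some power $q$ of $p$. Suppose
that $n\geq4$ is itself a power of $p$. Then $n$ is coprime to $q-1$ and to
$q+1$, so these groups coincide with the non-Abelian simple groups
$\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$. Hence every subgroup of full Lie
type is one of these simple groups. It contains a copy of the symmetric group of
degree $n$, given by the permutation matrices.
\end{Example}

The next theorem is due to Larsen and Pink.

\begin{Thm}[{cf.~\cite[Theorems~0.5 and~0.6]{LP}}]\label{t:larsen-pink}
There is a representation $\rho\colon\bG\to\mathrm{GL}_d(k)$ of the algebraic
group $\bG$ with the following property. If $\Gamma$ is a finite subgroup of
$\bG$ and every $\rho(\Gamma)$-invariant subspace of $k^d$ is
$\rho(\bG)$-invariant, then $\Gamma$ is of full Lie type.
\end{Thm}

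Our last ingredient is the existence of strongly dense free subgroups. It
is~\cite[Theorem~1.1]{BGGT}, completed for type $C_2$ in characteristic three
by~\cite[Theorem~D.3]{BGGT2}.

\begin{Thm}\label{t:strongly-dense}
Let $\Omega$ be an uncountable algebraically closed field containing~$k$. Then
$\bG(\Omega)$ has a free subgroup of rank two, all of whose non-Abelian
subgroups are Zariski dense in $\bG(\Omega)$.
\end{Thm}

\section{Quotients of Sch\"utzenberger groups}

We can now state our two main results.

\begin{Thm}\label{t:lie}
Let $\varphi$ be a nonperiodic primitive substitution. Let $p$ be a prime, and
let $\bG$ be a connected simple algebraic group of adjoint type over the
algebraic closure of $\FF_p$. Then there are subgroups of full Lie type of
$\bG$, of arbitrarily large order, which are charged quotients of $G(\varphi)$.
\end{Thm}

\begin{Thm}\label{t:solvable}
Let $\varphi$ be a nonperiodic primitive substitution. Every finite solvable
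group embeds in a solvable charged quotient of $G(\varphi)$.
\end{Thm}

The proofs are given in Sections~\ref{sec:proof-lie}
and~\ref{sec:proof-solvable}, after some preparation in
Section~\ref{sec:periodic}. We first derive some consequences.

\begin{Cor}\label{c:simple}
Let $\varphi$ be a nonperiodic primitive substitution. Every finite group embeds
in infinitely many pairwise nonisomorphic non-Abelian simple charged quotients
of $G(\varphi)$.
\end{Cor}

\begin{proof}
Given a finite group $S$, let $n\geq\max\{4,|S|\}$ be a power of two. Then $S$
embeds in the symmetric group of degree $n$. Apply Theorem~\ref{t:lie} to
$\mathrm{PGL}_n$ in characteristic two, and use Example~\ref{eg:pgl}.
\end{proof}

The following answers both parts of~\cite[Problem~8.1]{AC}.

\begin{Cor}\label{c:V}
Let $\varphi$ be a primitive substitution. If $\varphi$ is nonperiodic, then
$\pv V(\varphi)=\pv G$. If $\varphi$ is periodic, then $\pv V(\varphi)$ is the
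pseudovariety of finite Abelian groups. Given $\varphi$, one can decide which
case holds.
\end{Cor}

\begin{proof}
The first assertion follows from Corollary~\ref{c:simple}, and the second from
$G(\varphi)\cong\widehat{\ZZ}$. Periodicity of a primitive substitution is
decidable~\cite{HL,Pa}.
\end{proof}

A profinite group is \emph{relatively free} if it is a free pro-$\pv H$ group
for some pseudovariety of groups $\pv H$.

\begin{Cor}\label{c:relatively-free}
Let $\varphi$ be a nonperiodic primitive substitution. If $G(\varphi)$ is
relatively free, then it is a free profinite group. If $\varphi$ has constant
length, then $G(\varphi)$ is not relatively free.
\end{Cor}

\begin{proof}
If $G(\varphi)$ is pro-$\pv H$, then $\pv V(\varphi)\subseteq\pv H$, whence
$\pv H=\pv G$. This proves the first assertion. The second follows because
$G(\varphi)$ is not free when $\varphi$ has constant
length~\cite[Theorem~4.12]{GOnil}.
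\end{proof}

For the Thue--Morse substitution, the last assertion was proved in~\cite{AC}.

Although $\pv V(\varphi)$ is the same for all nonperiodic $\varphi$, no
nontrivial finite group is a quotient of all the groups $G(\varphi)$.

\begin{Example}
For $e\geq1$, let $\varphi(0)=0^e1^e$ and $\varphi(1)=0^e1^{2e}$. This
substitution is primitive, and it is nonperiodic because its letter frequencies
are irrational. Both images begin with $0$ and end with $1$. Hence,
by~\cite[Theorem~6.4 and Proposition~3.2]{AC}, every finite quotient $\Gamma$ of
$G(\varphi)$ is the image of a homomorphism $f$ on $\{0,1\}^*$ such that
$f\circ\varphi^n=f$ for some $n\geq1$. If the exponent of $\Gamma$ divides $e$,
then $f\circ\varphi$ is trivial, and so $\Gamma$ is trivial.
\end{Example}

\section{Periodic homomorphisms of the return group}
\label{sec:periodic}

In this section and the next two, $\varphi$ is a nonperiodic primitive
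substitution over $A$, and $ba$ is a connection for $\varphi$. Replacing
$\varphi$ by a power does not change $J(\varphi)$, so we assume that
\begin{equation*}
  \varphi(a)\in aA^*\qquad\text{and}\qquad\varphi(b)\in A^*b.
\end{equation*}
Consider the set
\begin{equation*}
  M=\{u\in aA^*\cap A^*b\mid bua\in F_\varphi\}.
\end{equation*}
By a \emph{cut} in a word we mean the position between the two letters of an
occurrence of $ba$. Thus $M$ is the set of words lying between two distinct cuts
of a word of $F_\varphi$. If $u\in M$, then $b\varphi(u)a$ is a factor of
$\varphi(bua)$, and so $\varphi(M)\subseteq M$.

The \emph{return group} is the subgroup $R$ of $FG(A)$ generated by $M$. The
extension of $\varphi$ to $FG(A)$ restricts to an endomorphism of $R$, still
denoted $\varphi$. We say that a homomorphism $f$ from $R$ to a group is
\emph{periodic} if $f\circ\varphi^\ell=f$ for some $\ell\geq1$.

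\begin{Lemma}\label{l:noncommuting}
The group $R$ is free of finite rank. For every $n\geq0$, there are $u,v\in M$
such that $\varphi^n(u)$ and $\varphi^n(v)$ do not commute.
\end{Lemma}

\begin{proof}
Each element of $M$ is a product of elements of $M$ lying between consecutive
cuts. The latter have bounded length, by uniform recurrence. Hence $R$ is a
finitely generated subgroup of a free group.

If the words of $\varphi^n(M)$ commute pairwise, then they are powers of a
single word $w$. Since $M$ contains arbitrarily long words, so does the subset
$\varphi^n(M)$ of $F_\varphi$. By uniform recurrence, every element of
$F_\varphi$ is then a factor of a power of $w$. This contradicts the
nonperiodicity of $\varphi$.
\end{proof}

The next lemma lets us pass from $R$ to the original alphabet.

\begin{Lemma}\label{l:extension}
For every sufficiently large $m$, there is a homomorphism
$\theta\colon FG(A)\to R$ whose restriction to $R$ is $\varphi^m$.
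\end{Lemma}

\begin{proof}
Let $m$ be such that $ba$ is a factor of $\varphi^m(x)$ for every $x\in A$.
Splitting at the first and the last cut, write
\begin{equation*}
  \varphi^m(x)=\alpha_x\mu_x\beta_x.
\end{equation*}
The word $\mu_x$ is empty or belongs to $M$. If $x,y\in A$ and
$xy\in F_\varphi$, then $\beta_x\alpha_y$ lies between two cuts of
$\varphi^m(xy)$. Therefore $\beta_x\alpha_y\in R$, that is,
\begin{equation}\label{eq:cosets}
  R\beta_x=R\alpha_y^{-1}\qquad\text{whenever }xy\in F_\varphi.
\end{equation}
In the word $\varphi^m(b)\varphi^m(a)$ there is also a cut between the two
factors, whence
\begin{equation}\label{eq:ends}
  \beta_b\in R\qquad\text{and}\qquad\alpha_a\in R.
\end{equation}

Choose a representative of each right coset of $R$ in $FG(A)$, with $1$
representing $R$, and let $t(g)$ be the representative of $Rg$. Define $\theta$
on letters by
\begin{equation*}
  \theta(x)=t(\alpha_x^{-1})\,\varphi^m(x)\,t(\beta_x)^{-1}.
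\end{equation*}
This element belongs to
$R\alpha_x^{-1}\cdot\alpha_x\mu_x\beta_x\cdot\beta_x^{-1}R=R$.

Let $u=x_1\cdots x_n\in M$, with $x_i\in A$. Then $x_1=a$, $x_n=b$, and
$x_ix_{i+1}\in F_\varphi$ for $1\leq i<n$. By~\eqref{eq:cosets}, the inner
representatives in $\theta(x_1)\cdots\theta(x_n)$ cancel. By~\eqref{eq:ends},
the two outer ones are trivial. Thus $\theta(u)=\varphi^m(u)$, and the lemma
follows because $M$ generates $R$.
\end{proof}

It follows from the presentation in~\cite{AC} that finite images of periodic
homomorphisms are quotients of $G(\varphi)$. The following direct argument shows
that they are charged quotients.

\begin{Prop}\label{p:charged}
Let $f\colon R\to\Gamma$ be a periodic homomorphism onto a finite group. Then
$f$ extends to a homomorphism $\eta\colon FG(A)\to\Gamma$, and $\Gamma$ is a
charged quotient of $G(\varphi)$.
\end{Prop}

\begin{proof}
Suppose that $f\circ\varphi^\ell=f$. Apply Lemma~\ref{l:extension} with $m$ a
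multiple of $\ell$. Then $\eta=f\circ\theta$ extends $f$. Let $\hat\eta$ be the
continuous extension to $\F A$ of the restriction of $\eta$ to $A^*$.

Take $u\in M$. The words $\varphi^{n!}(u)$ belong to $F_\varphi$ and their
lengths tend to infinity, so $\hat\varphi^\omega(u)\in J(\varphi)$. This element
has the prefix $\hat\varphi^\omega(a)$ and the suffix $\hat\varphi^\omega(b)$,
which also belong to $J(\varphi)$. By stability, it lies in the maximal subgroup
$H_{ba}$ of Theorem~\ref{t:almeida}. Moreover,
\begin{equation*}
  \hat\eta(\hat\varphi^\omega(u))=\lim_{n\to\infty}f(\varphi^{n!}(u))=f(u).
\end{equation*}
Hence the subgroup $\hat\eta(H_{ba})$ contains $f(M)$, which generates $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{t:lie}}
\label{sec:proof-lie}

Let $k$ be the algebraic closure of $\FF_p$, and let $\bG$ be as in
Theorem~\ref{t:lie}. The main step holds for endomorphisms of free groups in
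general.

\begin{Prop}\label{p:lie}
Let $\psi$ be an endomorphism of a free group $D$ of finite rank, and suppose
that $\psi^n(D)$ is non-Abelian for every $n\geq0$. For every $N\geq1$, there is
a homomorphism $f\colon D\to\bG$ such that $f\circ\psi^\ell=f$ for some
$\ell\geq1$, and $f(D)$ is a subgroup of full Lie type with more than $N$
elements.
\end{Prop}

\begin{proof}
Fix a basis of $D$, with $r$ elements. It identifies the set of homomorphisms
$D\to\bG$ with the irreducible affine variety $W=\bG^r$. The map
$\Psi(f)=f\circ\psi$ is a morphism $W\to W$, since its coordinates are given by
group words.

Let $\rho$ be the representation of Theorem~\ref{t:larsen-pink}, and let
$\Omega$ be an uncountable algebraically closed field containing $k$. For
$L\in\{k,\Omega\}$, consider the following conditions on a homomorphism
$f\colon D\to\bG(L)$:
\begin{enumerate}[label=(\alph*)]
\item the group $f(D)$ has more than $N$ elements;\label{item:large}
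\item every $\rho(f(D))$-invariant subspace of $L^d$ is
  $\rho(\bG(L))$-invariant.\label{item:subspaces}
\end{enumerate}
Condition~\ref{item:large} says that the elements of $D$ of length at most $N$
have more than $N$ distinct images. In condition~\ref{item:subspaces}, a
subspace may be given by $d$ spanning vectors, and its invariance under
$\rho(f(D))$ may be tested on the $r$ generators. Hence the two conditions are
expressed by a first-order formula in the language of fields, with parameters in
$k$, which does not depend on $L$. By quantifier elimination for algebraically
closed fields, there is a constructible subset $C$ of $W$ whose $L$-points are
precisely the homomorphisms satisfying~\ref{item:large}
and~\ref{item:subspaces}, for both choices of~$L$.

We claim that $\Psi^{-n}(C)$ is dense in $W$ for every $n\geq0$. Let
$\Lambda\subseteq\bG(\Omega)$ be a free subgroup as in
Theorem~\ref{t:strongly-dense}. It contains a free subgroup of rank $2r$, which
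we write as a free product $\Lambda_1*\cdots*\Lambda_r$ of free groups of rank
two. Each $\Lambda_i$ is dense in $\bG(\Omega)$, and so is
$\Lambda_i\setminus\{1\}$, as $\bG$ is irreducible of positive dimension.
Therefore the set
\begin{equation*}
  Y=(\Lambda_1\setminus\{1\})\times\cdots\times(\Lambda_r\setminus\{1\})
\end{equation*}
is dense in $W(\Omega)$.

Every $f\in Y$ is an injective homomorphism $D\to\Lambda$. It follows that
$f(\psi^n(D))$ is a non-Abelian subgroup of $\Lambda$, hence dense in
$\bG(\Omega)$. A dense subgroup is infinite, and it has the same invariant
subspaces as $\bG(\Omega)$ because stabilizers of subspaces are closed. Thus
$f\circ\psi^n$ satisfies~\ref{item:large} and~\ref{item:subspaces}. In other
words, $Y$ consists of $\Omega$-points of $\Psi^{-n}(C)$.

Now, a regular function on $W$ which vanishes on the $k$-points of the
constructible set $\Psi^{-n}(C)$ also vanishes on its $\Omega$-points, since $k$
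is algebraically closed. Such a function vanishes on $Y$, and so it is zero.
This proves the claim.

By Corollary~\ref{c:periodic-point}, the set $C$ contains a periodic point $f$
of $\Psi$. The group $f(D)$ is finite, being a finitely generated subgroup of
$\bG(k)$. It has more than $N$ elements by~\ref{item:large}, and it is of full
Lie type by~\ref{item:subspaces} and Theorem~\ref{t:larsen-pink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lie}]
By Lemma~\ref{l:noncommuting}, Proposition~\ref{p:lie} applies to the
endomorphism $\varphi$ of $R$. The groups which it provides are charged
quotients of $G(\varphi)$ by Proposition~\ref{p:charged}.
\end{proof}

\section{Proof of Theorem~\ref{t:solvable}}
\label{sec:proof-solvable}

We build solvable quotients by successive extensions. For finite groups $S$ and
$Q$, we write $S\wr Q$ for the regular wreath product $S^Q\rtimes Q$.

\begin{Prop}\label{p:wreath}
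Let $f\colon R\to Q$ be a periodic homomorphism onto a finite group, let $p$ be
a prime, and let $d\geq1$. There is a periodic homomorphism from $R$ onto a
finite group $\Gamma$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ has a metabelian normal subgroup with quotient
  $Q$;\label{item:metabelian}
\item $(\ZZ/p\ZZ)^d\wr Q'$ embeds in $\Gamma'$.\label{item:wreath}
\end{enumerate}
\end{Prop}

\begin{proof}
Let $k$ be the algebraic closure of $\FF_p$, and let $E=k[Q]$ be the group
algebra. Consider the linear algebraic group $\bB=E\rtimes(Q\times k^\times)$,
with product
\begin{equation*}
  (e,q,\lambda)(e_1,q_1,\lambda_1)=(e+\lambda qe_1,\,qq_1,\,\lambda\lambda_1).
\end{equation*}
We call $(e,1,1)$ the \emph{translation} by $e$.

Let $W$ be the set of homomorphisms $g\colon R\to\bB$ whose second component
is~$f$. If $r$ is the rank of $R$, then a basis of $R$ identifies $W$ with the
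irreducible variety $(E\times k^\times)^r$. For $c\in R$, write
\begin{equation*}
  g(c)=(e_g(c),f(c),\lambda_g(c)).
\end{equation*}
For fixed $c$, both $e_g(c)$ and $\lambda_g(c)$ are regular functions of $g$.
Take $\ell\geq1$ with $f\circ\varphi^\ell=f$. Then $\Psi(g)=g\circ\varphi^\ell$
defines a morphism $W\to W$.

If $c_1,c_2\in\ker f$, then a direct computation shows that
$g(c_1c_2c_1^{-1}c_2^{-1})$ is the translation by
\begin{equation}\label{eq:commutator}
  y_g(c_1,c_2)=(1-\lambda_g(c_2))\,e_g(c_1)-(1-\lambda_g(c_1))\,e_g(c_2).
\end{equation}
Let $C$ be the set of those $g\in W$ for which there are $c_1,c_2\in\ker f$ such
that $\lambda_g(c_1)$ has degree greater than $d$ over $\FF_p$ and
$y_g(c_1,c_2)$ is a unit of $E$. Only finitely many elements of $k$ have degree
at most $d$, and an element of $E$ is a unit exactly when left multiplication by
it has nonzero determinant. Hence $C$ is open.

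We claim that $\Psi^{-n}(C)$ is nonempty for every $n\geq0$. By
Lemma~\ref{l:noncommuting}, there are $u,v\in M$ such that the words
$U=\varphi^{\ell n}(u)$ and $V=\varphi^{\ell n}(v)$ do not commute. Put
\begin{equation*}
  c_1=u^{|Q|\,|V|},\qquad c_2=v^{|Q|\,|U|},\qquad
  w_i=\varphi^{\ell n}(c_i)\quad(i=1,2).
\end{equation*}
These four elements belong to $\ker f$. The words $w_1$ and $w_2$ have the same
length $h=|Q|\,|U|\,|V|$. They are distinct, since words with a common positive
power commute. Thus $w_1\in wxA^*$ and $w_2\in wx'A^*$ for some word $w$ and
distinct letters $x,x'$.

By Proposition~\ref{p:charged}, $f$ has an extension $\eta\colon FG(A)\to Q$.
For $z\in k^\times$, define a homomorphism $FG(A)\to\bB$ by
\begin{equation*}
  x\mapsto(1,\eta(x),z),\qquad
  s\mapsto(0,\eta(s),z)\quad(s\in A\setminus\{x\}),
\end{equation*}
and let $g\in W$ be its restriction to $R$. As $w_1$ and $w_2$ belong to $A^*$,
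we have
\begin{equation*}
  \lambda_g(w_i)=z^h,\qquad
  e_g(w_i)=\sum_{\substack{t\in A^*\\ w_i\in txA^*}}z^{|t|}\eta(t).
\end{equation*}
The terms with $|t|<|w|$ are the same for $i=1$ and $i=2$, while a term with
$|t|=|w|$ occurs only for $i=1$. Therefore~\eqref{eq:commutator} gives
\begin{equation*}
  y_{\Psi^n(g)}(c_1,c_2)=y_g(w_1,w_2)
  =(1-z^h)\,z^{|w|}\bigl(\eta(w)+zP(z)\bigr),
\end{equation*}
where $P$ is a fixed polynomial with coefficients in $E$. The determinant of
left multiplication by $\eta(w)+zP(z)$ is a polynomial in $z$ with constant term
$\pm1$. Hence, for all but finitely many $z$, this determinant is nonzero and
$z^h$ has degree greater than $d$; in particular, $z^h\neq1$. For such $z$ we
have $\Psi^n(g)\in C$, which proves the claim.

The sets $\Psi^{-n}(C)$ are thus open and nonempty, hence dense. By
Corollary~\ref{c:periodic-point}, there is a periodic homomorphism $g\in C$. Let
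$\Gamma=g(R)$. This is a finitely generated subgroup of $\bB$, so it is finite.
The second component maps $\Gamma$ onto $Q$, with kernel contained in the
metabelian group $E\rtimes k^\times$. This gives~\ref{item:metabelian}.

It remains to prove~\ref{item:wreath}. Since $g\in C$, the group $\Gamma$
contains the translation by a unit $y$ of $E$, and an element
$\gamma=(e_0,1,\lambda)$ such that the finite field $K=\FF_p[\lambda]$ has
degree greater than $d$. As $\lambda\neq1$, after conjugating $\Gamma$ by a
translation we may suppose that $\gamma=(0,1,\lambda)$. This conjugation fixes
every translation.

Let $T=\{e\in E\mid(e,1,1)\in\Gamma\}$. Conjugation by $\gamma$ acts on $T$ as
multiplication by $\lambda$, so $T$ is a vector space over $K$. For every
$\delta=(e,q,\mu)\in\Gamma$, we have
\begin{equation}\label{eq:gamma}
  \gamma\delta\gamma^{-1}\delta^{-1}=((\lambda-1)e,1,1).
\end{equation}
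It follows that $e\in T$, whence $(0,q,\mu)\in\Gamma$. Every $q\in Q$ arises in
this way. Taking commutators of such elements, we obtain $(0,q,1)\in\Gamma'$ for
every $q\in Q'$. Also, \eqref{eq:gamma} shows that $\Gamma'$ contains the
translations by all elements of $(\lambda-1)T=T$.

Conjugation by $(0,q,1)$ acts on $T$ as left multiplication by $q$. Hence $T$
contains $K[Q']y$. Since $y$ is a unit, this left $K[Q']$-module is isomorphic
to $K[Q']$. Therefore $\Gamma'$ contains a copy of $K[Q']\rtimes Q'$, which is
the wreath product of the additive group of $K$ by $Q'$. That additive group
contains $(\ZZ/p\ZZ)^d$, and~\ref{item:wreath} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:solvable}]
Let $S$ be a finite solvable group. We show, by induction on $|S|$, that there
is a periodic homomorphism from $R$ onto a finite solvable group whose derived
subgroup contains a copy of $S$. By Proposition~\ref{p:charged}, this suffices.

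If $S$ is trivial, take the trivial homomorphism. Otherwise, let $N$ be a
minimal normal subgroup of $S$, so that $N\cong(\ZZ/p\ZZ)^d$ for some prime $p$
and some $d\geq1$. By the induction hypothesis, there is a periodic homomorphism
from $R$ onto a finite solvable group $Q$ such that $S/N$ embeds in $Q'$. By the
Kaloujnine--Krasner embedding theorem, $S$ embeds in $N\wr(S/N)$, which embeds
in $N\wr Q'$. The group $\Gamma$ given by Proposition~\ref{p:wreath} is
solvable, and $\Gamma'$ contains a copy of $N\wr Q'$. This completes the
induction.
\end{proof}

\section{Closed subgroups and charged group codes}

\subsection{The closed subgroups of \texorpdfstring{$G(\varphi)$}{G(phi)}}

A profinite group $P$ is \emph{projective} if every continuous homomorphism from
$P$ to a quotient of a profinite group $G$ lifts to $G$. In particular, every
continuous homomorphism from a profinite group onto $P$ has a continuous
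homomorphic section.

\begin{Thm}\label{t:closed-subgroups}
Let $\varphi$ be a nonperiodic primitive substitution. A profinite group is
isomorphic to a closed subgroup of $G(\varphi)$ if and only if it is projective
and countably based.
\end{Thm}

\begin{proof}
Closed subgroups of $\F A$ are projective by~\cite{RS}, and they are countably
based because $\F A$ is compact and metrizable.

Conversely, let $P$ be projective and countably based. Then $P$ embeds as a
closed subgroup in a product $\prod_{i\geq1}P_i$ of finite groups. By
Corollary~\ref{c:simple}, we may choose pairwise nonisomorphic finite simple
quotients $S_i$ of $G(\varphi)$ such that $P_i$ embeds in $S_i$. Consider the
resulting continuous homomorphism
\begin{equation*}
  \pi\colon G(\varphi)\to\prod_{i\geq1}S_i.
\end{equation*}
The image of $G(\varphi)$ in $S_1\times\cdots\times S_n$ has each of
$S_1,\ldots,S_n$ as a composition factor. By the Jordan--H\"older theorem its
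order is at least $|S_1|\cdots|S_n|$, so it is the whole product. By
compactness, $\pi$ is onto.

View $P$ as a closed subgroup of $\prod_{i\geq1}S_i$. Since $P$ is projective,
the restriction $\pi^{-1}(P)\to P$ has a continuous homomorphic section. Its
image is a closed subgroup of $G(\varphi)$ isomorphic to $P$.
\end{proof}

Thus each of these groups, for instance that of the Thue--Morse substitution,
contains a copy of every closed subgroup of every finitely generated free
profinite monoid.

\subsection{Charged group codes}

Let $\eta\colon A^*\to\Gamma$ be a homomorphism onto a finite group. The
submonoid $\eta^{-1}(1)$ is freely generated by a rational complete bifix code
$Z$. It is a \emph{group code}, and $\eta$ is the syntactic homomorphism of
$Z^*$. This code is \emph{$F_\varphi$-charged}, in the sense of~\cite{ACKP},
exactly when $\hat\eta$ maps the maximal subgroups of $J(\varphi)$ onto
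$\Gamma$.

Costa proved that if $F$ is uniformly recurrent and $Z$ is an $F$-charged
rational complete bifix code, then the decoding $F\cap Z^*$ is uniformly
recurrent over the finite alphabet $F\cap Z$~\cite[Section~4]{Costa}. Combining
this with Corollary~\ref{c:simple}, we obtain the following.

\begin{Cor}\label{c:codes}
Let $\varphi$ be a nonperiodic primitive substitution over $A$, and let $S$ be a
finite group. There are infinitely many $F_\varphi$-charged group codes
$Z\subseteq A^+$ such that the syntactic monoid of $Z^*$ is a simple group
containing a copy of $S$. For each of them, the language $F_\varphi\cap Z^*$ is
uniformly recurrent over the alphabet $F_\varphi\cap Z$.
\end{Cor}

\subsection{A digression on endomorphisms of free groups}

Let $\psi$ be an endomorphism of the free group $D$ on a finite set $X$, and let
$\hat\psi$ be its extension to the profinite completion of $D$. Consider the
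group with profinite presentation
\begin{equation*}
  G_\psi=\langle X\mid\hat\psi^\omega(x)=x\ (x\in X)\rangle.
\end{equation*}
Groups of this form are called \emph{$\omega$-presented} in~\cite{GOnil}.
By~\cite[Proposition~3.2]{AC}, the finite quotients of $G_\psi$ are the finite
images of the homomorphisms $f$ on $D$ such that $f\circ\psi^\ell=f$ for some
$\ell\geq1$.

\begin{Thm}
Either $G_\psi$ is procyclic, or every finite group embeds in a finite simple
quotient of $G_\psi$. The first case holds if and only if $\psi^n(D)$ is cyclic
for some~$n$.
\end{Thm}

\begin{proof}
If $f\circ\psi^\ell=f$, then $f(D)=f(\psi^n(D))$ for every $n$. Hence, if some
$\psi^n(D)$ is cyclic, then so are all finite quotients of $G_\psi$. Otherwise,
the free groups $\psi^n(D)$ are all non-Abelian, and we conclude by
Proposition~\ref{p:lie} and Example~\ref{eg:pgl}.
\end{proof}

In contrast, Theorem~\ref{t:solvable} does not extend to this setting.

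\begin{Example}\label{eg:not-positive}
Let $X=\{x,y\}$, and define $\psi(x)=x$ and $\psi(y)=[y,xyx^{-1}]$. These two
elements do not commute, so they freely generate a subgroup of $D$. Hence $\psi$
is injective, and every finite group embeds in a finite quotient of $G_\psi$. On
the other hand, the normal closure $N$ of $y$ satisfies $\psi(N)\subseteq N'$.
It follows that $\psi^n(y)$ belongs to the $n$-th derived subgroup of $D$.
Therefore $f(y)=1$ whenever $f$ has solvable image and $f\circ\psi^\ell=f$ for
some $\ell\geq1$. So every finite solvable quotient of $G_\psi$ is cyclic.
\end{Example}

\end{document}
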